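\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\U}{{\rm U}}
\newcommand{\Sr}{{\rm S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

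\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf Segal--Sugawara vectors and a MacMahon formula\\ on the quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molev and Mukhin found the Harish-Chandra images of generators of the
Feigin--Frenkel center in types $B$, $C$ and $D$ by degenerating Yangian
characters. We give a short proof of their theorem which stays inside the
enveloping algebra. In type $B$, a version of the MacMahon Master Theorem on the
null cone puts the generators in a form where the images follow by
triangularity. Types $C$ and $D$, including the extended range in type $C$, are
deduced from type $B$ by polynomial interpolation. The image of the Pfaffian
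comes from an expansion along one row.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:int}

\noindent
{\bf 1.1.}\quad
Fix a simple complex Lie algebra $\g=\n_-\oplus\h\oplus\n_+$ and write
$X[r]=Xt^r$ for $X\in\g$. Form the Lie algebra
\[
\ag=t^{-1}\g[t^{-1}]\oplus\CC\tau,\qquad \big[\tau,X[r]\big]=-r\,X[r-1],
\]
and put $\U=\U(\ag)$ and $\wh\n_\pm=t^{-1}\n_\pm[t^{-1}]$. The
Poincar\'e--Birkhoff--Witt theorem gives
\[
\U=\Big(\U\big(t^{-1}\h[t^{-1}]\big)\ot\CC[\tau]\Big)\oplus
\big(\wh\n_+\U+\U\,\wh\n_-\big).
\]
Let $\chi$ be the projection to the first summand. On the centralizer $\U^\h$
this is the affine \emph{Harish-Chandra homomorphism}, with kernel
$\U^\h\cap\U\,\wh\n_-$. By a theorem of Feigin and Frenkel \cite{ff,f}, it
restricts to an isomorphism
\[
\chi:\z(\wh\g)\ot\CC[\tau]\to\Wc({}^L\g)\ot\CC[\tau],
\]
where $\z(\wh\g)$ is the center of the affine vertex algebra at the critical
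level and $\Wc({}^L\g)$ is the classical $\Wc$-algebra of the Langlands dual Lie
algebra. We will compute $\chi$ on the known generators of $\z(\wh\g)$. The
Feigin--Frenkel theorem explains the interest of the answer, but it is not used
in the proof.

\medskip\noindent
{\bf 1.2.}\quad
The answer involves the complete and elementary symmetric functions of
noncommuting variables, defined by
\begin{align*}
\sum_{m\geqslant0}z^m\,h_m(u_1,\dots,u_p)&=(1-zu_1)^{-1}\cdots(1-zu_p)^{-1},\\
\sum_{m\geqslant0}z^m\,e_m(u_1,\dots,u_p)&=(1+zu_p)\cdots(1+zu_1).
\end{align*}
For $\gl_N$ there is a simple reason for their appearance \cite{cm,cfr}. The
matrix $\tau+E[-1]$ is a \emph{Manin matrix}: if $x_1,\dots,x_N$ are commuting
variables, then the elements $y_i=\tau x_i+\sum_jE_{ij}[-1]x_j$ also commute.
One can therefore take the trace of the substitution $x_i\mapsto y_i$ on
polynomials of degree $m$. The coefficients of this trace are central
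\cite{cm,ct}. Under $\chi$ only the diagonal entries of the matrix survive, and
the image is $h_m(\tau+E_{11}[-1],\dots,\tau+E_{NN}[-1])$.

\medskip\noindent
{\bf 1.3.}\quad
From now on $\g$ is $\oa_N$ with $N=2n+1$ or $N=2n$, or $\spa_N$ with $N=2n$. Set
$\ep=1$ in the orthogonal case and $\ep=-1$ in the symplectic case, and let
$\om=\ep N$. Write $i'=N+1-i$, and let $\theta_i=1$ for $i\leqslant n$ and
$\theta_i=\ep$ for $i>n$. The Lie algebra $\g$ is spanned by the elements
$F_{ij}=E_{ij}-\theta_i\theta_jE_{j'i'}$; those with $i<j$, $i=j$ and $i>j$ span
$\n_+$, $\h$ and $\n_-$, respectively. We abbreviate
\[
\mu_i=F_{ii}[-1],\qquad \Phi_{ij}=\delta_{ij}\tau+F_{ij}[-1].
\]
A single subscript on a matrix, as in $\Phi_a$ or $F[r]_a$, indicates the factor
of $(\CC^N)^{\ot m}$ in which it acts. Let $\sP_{ab}$ and $\sQ_{ab}$ be the
operators
\[
\sP=\ep\sum_{i,j}e_{ij}\ot e_{ji},\qquad
\sQ=\ep\sum_{i,j}\theta_i\theta_j\,e_{ij}\ot e_{i'j'}
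\]
acting in the factors $a$ and $b$. They define the action of the Brauer algebra
with parameter $\om$. Its symmetrizer acts as
\begin{equation}\label{sym}
S^{(m)}=\frac1{m!}\prod_{1\leqslant a<b\leqslant m}
\Big(1+\frac{\sP_{ab}}{b-a}-\frac{\sQ_{ab}}{\om/2+b-a-1}\Big),
\end{equation}
with the factors in lexicographic order. This operator commutes with
permutations, and for $\ep=1$ it is the equivariant projection onto the
traceless symmetric tensors \cite[Sec.~3]{m:ff}. Set $\Psi_0=1$ and
\begin{equation}\label{psi}
\Psi_m=\gamma_m(\om)\,\tr S^{(m)}\Phi_1\cdots\Phi_m\in\U,\qquad
\gamma_m(\om)=\frac{\om+m-2}{\om+2m-2},
\end{equation}
where $\tr$ is the trace on $(\CC^N)^{\ot m}$. In the symplectic case
\eqref{psi} is meant literally for $m\leqslant n$, and is extended to
$m\leqslant 2n+1$ by continuing its coefficients as rational functions of $n$;
see \cite[Sec.~3.3]{m:ff} and \cite[Sec.~8.3]{m:so}. The resulting elements are
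written out in \eqref{cont} below. For $\g=\oa_{2n}$ we also have the Pfaffian
\[
\Pf_n=\frac1{2^nn!}\sum_{\sigma\in\mathfrak S_{2n}}\sgn\sigma\cdot
F_{\sigma(1)\,\sigma(2)'}[-1]\cdots F_{\sigma(2n-1)\,\sigma(2n)'}[-1].
\]
Molev \cite{m:ff} proved that the coefficients of the polynomials $\Psi_m$ in
$\tau$, together with $\Pf_n$ in type $D_n$, generate $\z(\wh\g)$ as a
differential algebra. The following is the main theorem of Molev and
Mukhin~\cite{mm}.

\begin{mthm}
For all $m\geqslant1$, with $m\leqslant 2n+1$ in type $C_n$, the image
$\chi(\Psi_m)$ equals
\begin{align*}
&\text{type $B_n$:}&&h_m(\tau+\mu_1,\dots,\tau+\mu_n,\tau-\mu_n,\dots,\tau-\mu_1),\\[0.6em]
&\text{type $D_n$:}&&\tfrac12\,h_m(\tau+\mu_1,\dots,\tau+\mu_{n-1},\tau-\mu_n,\dots,\tau-\mu_1)\\
&&&\quad{}+\tfrac12\,h_m(\tau+\mu_1,\dots,\tau+\mu_n,\tau-\mu_{n-1},\dots,\tau-\mu_1),\\[0.6em]
&\text{type $C_n$:}&&e_m(\tau+\mu_1,\dots,\tau+\mu_n,\tau,\tau-\mu_n,\dots,\tau-\mu_1).
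\end{align*}
In type $D_n$ we also have $\chi(\Pf_n)=(\mu_1-T)\cdots(\mu_n-T)\,1$, where
$T={\rm ad}\,\tau$.
\end{mthm}

\noindent
{\bf 1.4.}\quad
The proof in \cite{mm} passes through the Yangian. In each of the three types it
constructs a basis of harmonic tensors, computes the characters of a family of
Kirillov--Reshetikhin modules, and extracts the leading term of an alternating
sum of these characters by binomial identities. The structure of the
$\Wc$-algebra is then used for the Pfaffian and for $m>n$ in type $C$. An
exposition is given in \cite{m:so}. Molev, Nurcombe and Ragoucy \cite{mnr} have
recently extended this method to the orthosymplectic Lie superalgebras, and they
also revisit the symplectic case. For the Pfaffian, a direct proof was given by
Rozhkovskaya \cite{r}, who obtained the image from a full combinatorial expansion
of $\Pf_n$.

It is remarked in \cite[Sec.~3.1]{mm} that the Manin matrix argument had no known
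counterpart outside type $A$. We supply one. For $\oa_N$ the elements
$y_i=\sum_j\Phi_{ij}x_j$ commute only modulo the invariant quadratic form $q$,
and the substitution $x_i\mapsto y_i$ does not preserve the ideal $(q)$. Its
trace thus depends on the choice of a projection which kills this ideal, and the
harmonic projection in \eqref{psi} is not triangular. Our main observation is
that in type $B$ it can be replaced by a projection onto monomials, and that this
replacement accounts exactly for the factor $\gamma_m(\om)$. The argument of
type $A$ then applies. No separate calculation is needed for $\Psi_m$ in types
$C$ and $D$, because their formulas are values of polynomials determined by
type $B$.

Several ingredients come from earlier work. The commutativity modulo $q$ is the
defining property of the Manin matrices of type $B$, introduced in \cite{m:so}
and studied by Silantyev \cite{s}. Our residue calculation combines Good's
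approach to the MacMahon Master Theorem \cite{g} with the idea behind the
transformation law for multidimensional residues \cite[Ch.~5]{gh}. The
symmetrized form of $\Psi_m$, which we rederive in Proposition~\ref{prop:symm},
is due to Yakimova \cite{y} and Molev \cite{m:ss}. Regarding $\spa_N$ as
$\oa_{-N}$ is a classical device \cite{c,d}. Continuation in the rank already
appears in \cite{m:ff,mm}, and Riesen \cite{ri} has interpolated these
Segal--Sugawara vectors to complex rank; here we interpolate in all the block
sizes of a parabolic subalgebra. For the Pfaffian we use, as does \cite{r}, the
exterior calculus of Itoh and Umeda \cite{iu}.

Sec.~\ref{sec:mac} contains the commutative identity on which the proof rests.
Type $B$ is treated in Sec.~\ref{sec:b}, types $C$ and $D$ in Sec.~\ref{sec:cd},
and the Pfaffian in Sec.~\ref{sec:pf}.

\section{Traces on the quadric}\label{sec:mac}

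In this section $N=2n+1\geqslant 3$, and $c=n+1$ is the middle index. Set
\[
q=\sum_{i=1}^Nx_ix_{i'}=x_c^2+2\sum_{i=1}^nx_ix_{i'},\qquad
R=\CC[x_1,\dots,x_N]/(q).
\]
The monomials of degree at most $1$ in $x_c$ form a basis of $R$. Let $\Ic_m$ be
the set of tuples $k=(k_1,\dots,k_N)$ of nonnegative integers with sum $m$ and
with $k_c=0$. For $k\in\Ic_m$ we write $[x^k]f$ for the coefficient of
$x^k=x_1^{k_1}\cdots x_N^{k_N}$ in the expansion of $f$ in this basis, so that
$f$ is always reduced modulo $q$ first.

Take a numerical matrix $M=s+X$ with $s\in\CC$ and $X\in\oa_N$, and put
$y_i=\sum_jM_{ij}x_j$. Since $X_{ij}=-X_{j'i'}$, we have
\begin{equation}\label{tang}
\sum_{i=1}^Nx_{i'}\,y_i=s\,q.
\end{equation}

\begin{lem}\label{lem:mac}
We have
\[
\sum_{m\geqslant0}z^m\sum_{k\in\Ic_m}[x^k]\,y^k=\frac{1-zs}{\det(1-zM)}.
\]
\end{lem}

\begin{proof}
We work with power series in $z$ over the ring
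$\CC[x_i^{\pm1}\mid i\ne c]((x_c^{-1}))$, in which $q$ is invertible. Let $\Res$
denote the coefficient of $(x_1\cdots x_N)^{-1}$. For a polynomial $f$ and
$k\in\Ic_m$,
\[
[x^k]f=\Res\,\frac{x_c\,f}{q}\,\prod_{i\ne c}x_i^{-k_i-1}.
\]
Indeed, the right hand side vanishes on multiples of $q$, and it takes the
correct values on the basis monomials because $x_c/q$ is an odd series in $x_c$
with leading term $x_c^{-1}$. Put $v_i=x_i-zy_i$, so that
$v_i^{-1}=\sum_{p\geqslant0}z^py_i^p\,x_i^{-p-1}$. The left hand side of the
lemma is then the residue of $x_c\,q^{-1}\prod_{j\ne c}v_j^{-1}$.

By \eqref{tang} we have $(1-zs)\,q=\sum_ix_{i'}v_i$, and hence
\[
\frac{1-zs}{v_1\cdots v_N}=\sum_{i=1}^N\frac{x_{i'}}{q}\,\prod_{j\ne i}v_j^{-1}.
\]
For $i\ne c$ the $i$-th summand contains no negative powers of $x_i$, so its
residue is zero. The summand with $i=c$ is the series just considered. Finally,
the coefficient of $z^m$ in $\Res\,(v_1\cdots v_N)^{-1}$ is the trace of the
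substitution $x_i\mapsto y_i$ on polynomials of degree $m$. These traces have
the generating function $\det(1-zM)^{-1}$.
\end{proof}

\begin{prop}\label{prop:tr}
For $m\geqslant 1$ we have
\[
\gamma_m(N)\,\tr S^{(m)}M_1\cdots M_m=\sum_{k\in\Ic_m}[x^k]\,y^k.
\]
\end{prop}

\begin{proof}
Let $\Pc_m$ be the space of homogeneous polynomials of degree $m$. By the theory
of spherical harmonics, $\Pc_m=\Hc_m\oplus q\,\Pc_{m-2}$, where $\Hc_m$ is an
irreducible ${\rm O}_N$-module which does not occur in $q\,\Pc_{m-2}$. In
particular,
\[
\dim\Hc_m=\binom{N+m-1}{m}-\binom{N+m-3}{m-2}
=\gamma_m(N)^{-1}\binom{N+m-2}{m}.
\]
Let $\Pi$ be the projection onto $\Hc_m$, and let $\wh M$ be the operator
$f(x)\mapsto f(Mx)$ on $\Pc_m$. Passing from symmetric tensors to the dual space
$\Pc_m$ gives $\tr S^{(m)}M_1\cdots M_m=\tr\Pi\wh M$. The right hand side of the
proposition is $\tr K\wh M$, where
\[
Kf=\sum_{k\in\Ic_m}\big([x^k]f\big)\,x^k.
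\]
By Lemma~\ref{lem:mac}, this trace does not change when $M$ is conjugated by an
element of ${\rm O}_N$. We may therefore replace $K$ by the average
$\overline K$ of its conjugates under a maximal compact subgroup. The operator
$\overline K$ is equivariant and kills $q\,\Pc_{m-2}$, so it is a multiple of
$\Pi$ by Schur's lemma. Since
$\tr\overline K=\tr K=|\Ic_m|=\binom{N+m-2}{m}$, we get
$\overline K=\gamma_m(N)\,\Pi$.
\end{proof}

\section{Harish-Chandra images in type $B$}\label{sec:b}

Let $\varpi:\Sr(\ag)\to\U$ be the symmetrization map. A bar will indicate that
the entries of a matrix are regarded as elements of the commutative algebra
$\Sr(\ag)$. Since $S^{(m)}$ commutes with permutations, the trace in
\eqref{psi} does not depend on the order of the factors $\Phi_a$. Averaging over
all orders, we obtain in every type
\begin{equation}\label{varpi}
\Psi_m=\varpi\big(\gamma_m(\om)\,\tr S^{(m)}\,
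\overline\Phi_1\cdots\overline\Phi_m\big).
\end{equation}
In the orthogonal case the commutation relations read
\begin{equation}\label{comm}
[F_{ij},F_{kl}]=\delta_{kj}F_{il}-\delta_{il}F_{kj}
-\delta_{ki'}F_{j'l}+\delta_{j'l}F_{ki'}.
\end{equation}
Now let $\g=\oa_{2n+1}$, keep the notation $R$ and $\Ic_m$, and set
\[
y_i=\sum_{j=1}^N\Phi_{ij}\,x_j\in\U\ot R.
\]
We extend $[x^k]$ to a map $\U\ot R\to\U$.

\begin{lem}\label{lem:manin}
The elements $y_1,\dots,y_N$ commute, and
\begin{equation}\label{psimon}
\Psi_m=\sum_{k\in\Ic_m}[x^k]\;y_1^{k_1}\cdots y_N^{k_N}.
\end{equation}
\end{lem}

\begin{proof}
Put $w_i=\sum_jF_{ij}[-2]\,x_j$. By \eqref{comm},
\[
[y_i,y_k]=(x_iw_k-x_kw_i)+(x_kw_i-x_iw_k)
-\delta_{ki'}\sum_{j,l}F_{j'l}[-2]\,x_jx_l+F_{ki'}[-2]\,q,
\]
where the first bracket comes from the commutators with $\tau$. The double sum
vanishes because $F_{j'l}=-F_{l'j}$, and $q=0$ in $R$. So the $y_i$ commute.

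Each $y_i$ lies in $\ag\ot R$, and a product of commuting elements equals its own
symmetrization. Hence $y^k=(\varpi\ot1)(\bar y^{\,k})$, where
$\bar y_i=\sum_j\overline\Phi_{ij}x_j$. Proposition~\ref{prop:tr} is a polynomial
identity in $s$ and $X$, so it holds for $M=\overline\Phi$. Applying $\varpi$ to
it and using \eqref{varpi} gives \eqref{psimon}.
\end{proof}

\begin{thm}\label{thm:b}
For every $k\in\Ic_m$ we have
\[
[x^k]\;y_1^{k_1}\cdots y_N^{k_N}\equiv\Phi_{11}^{k_1}\cdots\Phi_{NN}^{k_N}
\mod\wh\n_+\U.
\]
Consequently, the Main Theorem holds in type $B_n$.
\end{thm}

\begin{proof}
Consider the right ideals
\[
J_i=\wh\n_+\U\ot R+\U\ot(x_1,\dots,x_{i-1})
\]
of $\U\ot R$. The terms of $y_i$ with $j>i$ belong to the first summand, and
those with $j<i$ belong to the second. Moreover, $J_i$ is stable under left
multiplication by $\Phi_{ii}x_i$, because $\Phi_{ii}$ normalizes $\wh\n_+$. Hence
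\begin{equation}\label{power}
y_i^p\equiv\Phi_{ii}^p\,x_i^p\mod J_i,\qquad p\geqslant0.
\end{equation}

Suppose that $k_1=\dots=k_{i-1}=0$. Then $[x^k]$ vanishes on the ideal
$(x_1,\dots,x_{i-1})$ of $R$. To see this, multiply a basis monomial by $x_j$
with $j<i$. The result is a basis monomial containing $x_j$, unless $j=c$ and a
factor $x_c^2$ appears. In that case the relation
$x_c^2=-2\sum_{l\leqslant n}x_lx_{l'}$ produces basis monomials each of which
contains some $x_l$ with $l\leqslant n<i$.

Thus $[x^k]J_i\subset\wh\n_+\U$, and \eqref{power} gives
\[
[x^k]\;y_i^{k_i}\cdots y_N^{k_N}\equiv
\Phi_{ii}^{k_i}\,[x^{\tilde k}]\;y_{i+1}^{k_{i+1}}\cdots y_N^{k_N}
\mod\wh\n_+\U,
\]
where $\tilde k$ is obtained from $k$ by replacing $k_i$ with $0$. (For $i=c$
this is a tautology.) Using this step for $i=1,\dots,N$ in turn proves the
congruence. By \eqref{psimon}, $\chi(\Psi_m)$ is then the complete symmetric
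function of the ordered variables $\Phi_{ii}$ with $i\ne c$. These are
$\tau+\mu_1,\dots,\tau+\mu_n,\tau-\mu_n,\dots,\tau-\mu_1$.
\end{proof}

\begin{example}
For $\oa_3$ we have $x_2^2=-2x_1x_3$, and \eqref{psimon} reads
\[
\Psi_2=(\tau+\mu_1)^2+(\tau+\mu_1)(\tau-\mu_1)+(\tau-\mu_1)^2
+2F_{12}[-1]F_{21}[-1].
\]
The last term lies in $\wh\n_+\U$.
\end{example}

\section{Types $C$ and $D$}\label{sec:cd}

\subsection{Symmetrized form of the generators}

Put $\Tr=\ep^m\tr$ on $(\CC^N)^{\ot m}$, and let
$(Y')_{ij}=\theta_i\theta_jY_{j'i'}$ for $Y\in\End\CC^N$. We recall the diagram
calculus of the Brauer algebra; see \cite{c,d,lz}. Let $w$ be a product of
operators $\sP_{ab}$, $\sQ_{ab}$ and $Y_a$, with various matrices $Y$. Draw
$\sP_{ab}$ as a crossing, $\sQ_{ab}$ as a cap and a cup, and $Y_a$ as a bead on
the $a$-th strand. Stack these pictures and join the top to the bottom. Then
\begin{equation}\label{loop}
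\Tr w=\prod_{\text{loops}}\ep\,\tr Z,
\end{equation}
where $Z$ is the ordered product of the beads on the loop, a bead $Y$ which is
passed backwards being read as $Y'$.

For $\ep=1$ this rule just records which matrix indices are contracted. For
$\ep=-1$ regard $\CC^N$ as a purely odd superspace. The form becomes
supersymmetric, $\sP$ becomes the flip, $\sQ$ becomes evaluation followed by
coevaluation, and $\Tr$ becomes the supertrace, so the same rule applies. In
matrix terms, the diagram is simplified by the Brauer algebra relations together
with
\begin{gather*}
\sP_{ab}Y_a=Y_b\sP_{ab},\qquad \sQ_{ab}Y_a=\sQ_{ab}Y'_b,\qquad
Y_a\sQ_{ab}=Y'_b\sQ_{ab},\\
\sQ_{ab}Y_a\sQ_{ab}=(\ep\tr Y)\,\sQ_{ab},\qquad
\ep\tr_b\sP_{ab}=\ep\tr_b\sQ_{ab}=1,
\end{gather*}
and these involve $\ep$ only through $\ep\tr$.

Define polynomials $\Delta_\ell(X)$ on $\g$ by
\[
\sum_{\ell\geqslant0}z^\ell\Delta_\ell(X)=\det(1-zX)^{-\ep}
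=\exp\sum_{j\geqslant1}\frac{z^j}{j}\,\ep\tr X^j,
\]
and set $\Delta_\ell=\Delta_\ell(\overline F[-1])\in\Sr(\ag)$. Traces of odd
powers of $X$ vanish, so $\Delta_\ell=0$ for odd $\ell$.

\begin{prop}\label{prop:symm}
In all types, with $m\leqslant n$ in type $C_n$, we have
\begin{equation}\label{univ}
\ep^m\,\Psi_m=\sum_{\ell=0}^m\binom{\om+m-2}{m-\ell}\,
\varpi\big(\tau^{m-\ell}\Delta_\ell\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{varpi} it is enough to show that for $s\in\CC$ and $X\in\g$,
\begin{equation}\label{commid}
\gamma_m(\om)\Tr S^{(m)}(s+X_1)\cdots(s+X_m)
=\sum_{\ell=0}^m\binom{\om+m-2}{m-\ell}\,s^{m-\ell}\Delta_\ell(X).
\end{equation}
By \eqref{sym} and \eqref{loop}, each side is a polynomial in $s$ and
$\ep\tr X^2,\ep\tr X^4,\dots$, whose coefficients are rational functions of
$\om$ independent of the type. The right hand side is the coefficient of $z^m$ in
\[
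\sum_{\ell\geqslant0}z^\ell(1-zs)^{1-\om-\ell}\Delta_\ell(X)
=(1-zs)\det(1-zs-zX)^{-\ep}.
\]
So \eqref{commid} holds for every $\oa_{2n+1}$ by Lemma~\ref{lem:mac} and
Proposition~\ref{prop:tr}. For $n\geqslant m$ the functions
$\tr X^2,\dots,\tr X^{2m}$ on $\oa_{2n+1}$ are algebraically independent. The
rational functions on the two sides therefore agree at infinitely many values of
$\om$, and so they coincide.
\end{proof}

For $\g=\spa_{2n}$ formula \eqref{univ} becomes
\begin{equation}\label{cont}
\Psi_m=\sum_{\ell=0}^m\binom{2n+1-\ell}{m-\ell}\,
\varpi\big(\tau^{m-\ell}\Delta_\ell\big),
\end{equation}
where $\Delta_\ell$ is the sum of the principal $\ell\times\ell$ minors of
$\overline F[-1]$. Apart from the range of the matrix indices, $n$ enters only
through the binomial coefficients, which are polynomials in $n$. Hence
\eqref{cont} is the continuation in $n$ which defines $\Psi_m$ for
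$n<m\leqslant2n+1$; cf.\ \cite[Sec.~2]{m:ss}. It gives $\Psi_m=0$ for larger $m$.
From now on we use \eqref{univ} for all $m$ in all types.

\subsection{Dependence on the block sizes}

Fix $p\geqslant1$. Let $d=(d_0,d_1,\dots,d_p)$ be a tuple of integers with
$d_0\geqslant0$ and $d_1,\dots,d_p\geqslant1$, and take
$N=d_0+2d_1+\dots+2d_p$. Cut $\{1,\dots,N\}$ into consecutive blocks of sizes
\[
d_1,\dots,d_p,\ d_0,\ d_p,\dots,d_1,
\]
numbered by $\alpha=1,\dots,2p+1$. Let $\pi_\alpha$ be the corresponding
coordinate projections, so that $\pi'_\alpha=\pi_{2p+2-\alpha}$. Introduce
commuting variables $\nu_\alpha[r]$ for $r<0$, subject to
$\nu_{2p+2-\alpha}[r]=-\nu_\alpha[r]$, and set
$[\tau,\nu_\alpha[r]]=-r\,\nu_\alpha[r-1]$. Write $\sF=\ep F$, and let $\chi_d$ be
$\chi$ followed by the homomorphism
\[
\tau\mapsto\tau,\qquad
\sF_{ii}[r]\mapsto\nu_\alpha[r]\quad\text{for $i$ in the block $\alpha$}.
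\]

\begin{lem}\label{lem:poly}
For fixed $m$ and $p$, the element $\chi_d(\ep^m\Psi_m)$ is a polynomial in
$\ep d_0,\dots,\ep d_p$. This polynomial is the same for $\ep=1$ and $\ep=-1$.
\end{lem}

\begin{proof}
Let $\sH^{(\ell)}$ be the average of the group generated by the $\sP_{ab}$ on
$(\CC^N)^{\ot\ell}$. Taking traces on symmetric or exterior powers shows that
$\Delta_\ell(X)=\Tr\sH^{(\ell)}X_1\cdots X_\ell$, and we may replace $X$ by
$\ep X$ since $\Delta_\ell$ is even. Thus $\varpi(\tau^{m-\ell}\Delta_\ell)$ is
the average of the elements
\[
\Tr\sH^{(\ell)}\,\tau^{j_0}\,\sF[-1]_1\,\tau^{j_1}\cdots\sF[-1]_\ell\,\tau^{j_\ell},
\qquad j_0+\dots+j_\ell=m-\ell.
\]
Move the powers of $\tau$ to the right. By \eqref{univ}, it now suffices to prove
the assertion for the traces $\Tr\sH^{(\ell)}W(r_1,\dots,r_\ell)$, where
\[
W(r_1,\dots,r_\ell)=\chi_d\big(\sF[r_1]_1\cdots\sF[r_\ell]_\ell\big)
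\]
and $\chi_d$ is applied to each matrix entry.

Write $t^{-1}\g[t^{-1}]=\mathfrak u_+\oplus\mathfrak l\oplus\mathfrak u_-$, where
the summands are spanned by the entries above, inside and below the diagonal
blocks. The assignment $\sF_{ij}[r]\mapsto\delta_{ij}\nu_\alpha[r]$, for $i,j$ in
the block $\alpha$, is a character of $\mathfrak l$. Project
$\U(t^{-1}\g[t^{-1}])=\U(\mathfrak u_+)\U(\mathfrak l)\U(\mathfrak u_-)$ to
$\U(\mathfrak l)$ and apply this character. The projection is a map of
$\U(\mathfrak l)$-bimodules, so the composition kills left multiples of $\wh\n_-$
and right multiples of $\wh\n_+$. It therefore equals $\chi_d$. In particular,
\[
\chi_d\big(u\,\sF_{ij}[r]\big)=\delta_{ij}\,\chi_d(u)\,\nu_\alpha[r]
\]
for $u\in\U(t^{-1}\g[t^{-1}])$ and $i,j$ in the block $\alpha$.

Now split the last factor in $W$ into its blocks
$\pi_\alpha\sF[r_\ell]\pi_\beta$. Those with $\alpha>\beta$ contribute zero, and
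those with $\alpha=\beta$ are evaluated by the previous formula. Those with
$\alpha<\beta$ are moved to the far left, where they give zero. For this we use
the commutation relations in matrix form \cite[Sec.~2]{m:ff}, which are the same
for both values of $\ep$:
\[
\big[\sF[r]_a,\sF[s]_b\big]=\big[\sF[r+s]_a,\ \sP_{ab}-\sQ_{ab}\big],
\qquad a\ne b.
\]
The result is the recurrence
\begin{multline*}
W(r_1,\dots,r_\ell)=\sum_\alpha\nu_\alpha[r_\ell]\,(\pi_\alpha)_\ell\,
W(r_1,\dots,r_{\ell-1})\\
{}+\sum_{\alpha<\beta}\ \sum_{a=1}^{\ell-1}(\pi_\alpha)_\ell\,
\big[W(r_1,\dots,r_a+r_\ell,\dots,r_{\ell-1}),\ \sP_{a\ell}-\sQ_{a\ell}\big]\,
(\pi_\beta)_\ell.
\end{multline*}
By induction, $W(r_1,\dots,r_\ell)$ is a linear combination of words in the
$\sP_{ab}$, $\sQ_{ab}$ and $(\pi_\alpha)_a$, and this combination depends neither
on $d$ nor on $\ep$. Apply \eqref{loop} to each word. Every loop contributes
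either $0$, or some $\ep d_j$, or $\om=\ep d_0+2\ep d_1+\dots+2\ep d_p$, and
which of these occurs is determined by the word.
\end{proof}

\begin{thm}\label{thm:all}
In all types, with $\nu_j=\nu_j[-1]$, we have
\begin{multline}\label{all}
\sum_{m\geqslant0}(\ep z)^m\chi_d(\Psi_m)
=(1-z\tau-z\nu_1)^{-\ep d_1}\cdots(1-z\tau-z\nu_p)^{-\ep d_p}\,
(1-z\tau)^{1-\ep d_0}\\
{}\times(1-z\tau+z\nu_p)^{-\ep d_p}\cdots(1-z\tau+z\nu_1)^{-\ep d_1}.
\end{multline}
\end{thm}

\begin{proof}
The coefficient of $z^m$ on each side is a polynomial in
$\ep d_0,\dots,\ep d_p$ which does not otherwise depend on $\ep$. This holds on
the left by Lemma~\ref{lem:poly}, and on the right by the binomial series. By
Theorem~\ref{thm:b}, the two polynomials agree when $\ep=1$ and $d_0$ is odd.
These points form a Zariski dense set, so the polynomials are equal.
\end{proof}

Now take $p=n$, $d_0=0$ and $d_1=\dots=d_n=1$. Then $\chi_d$ is simply $\chi$,
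with $\nu_j=\ep\mu_j$.

\subsubsection{Series $D_n$}

Here $\ep=1$, and the three middle factors in \eqref{all} give
\[
(1-z\tau-z\mu_n)^{-1}(1-z\tau)(1-z\tau+z\mu_n)^{-1}
=\tfrac12\,(1-z\tau+z\mu_n)^{-1}+\tfrac12\,(1-z\tau-z\mu_n)^{-1},
\]
because $1-z\tau$ is the half-sum of $1-z\tau-z\mu_n$ and $1-z\tau+z\mu_n$. The
coefficient of $z^m$ in \eqref{all} is therefore the half-sum of complete
symmetric functions stated in the Main Theorem.

\subsubsection{Series $C_n$}

Here $\ep=-1$. Replacing $z$ by $-z$ in \eqref{all}, we get
\[
\sum_{m\geqslant0}z^m\chi(\Psi_m)
=(1+z\tau-z\mu_1)\cdots(1+z\tau-z\mu_n)(1+z\tau)
(1+z\tau+z\mu_n)\cdots(1+z\tau+z\mu_1).
\]
This is the generating function of the elementary symmetric functions in the
Main Theorem, which proves that formula for all $m\leqslant2n+1$.

\section{The Pfaffian}\label{sec:pf}

Let $\g=\oa_{2n}$, and let $\Lambda$ be the exterior algebra on
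$\xi_1,\dots,\xi_{2n}$. In $\U\ot\Lambda$ put
\[
\Omega=\frac12\sum_{i,j}F_{ij'}[-1]\,\xi_i\xi_j,\qquad
\eta=\sum_jF_{1j'}[-1]\,\xi_j,
\]
so that $\Omega^n=n!\,\Pf_n\,\xi_1\cdots\xi_{2n}$. For $n=1$ we have
$\Pf_1=\mu_1$, so assume that $n\geqslant2$.

The forms $\Omega$ and $T\Omega$ commute. Indeed, their commutator is a sum of
terms $\frac14[F_{ij'},F_{kl'}][-3]\,\xi_i\xi_j\xi_k\xi_l$, which change sign when
the pairs $(i,j)$ and $(k,l)$ are swapped. Next, by \eqref{comm},
\[
[\eta,\Omega]=\frac12\sum_{j,k,l}
\big(\delta_{kj'}F_{1l'}-\delta_{l1'}F_{kj'}-\delta_{k1'}F_{jl'}
+\delta_{lj'}F_{k1'}\big)[-2]\,\xi_j\xi_k\xi_l=2\,\xi_{1'}\,T\Omega.
\]
Here the first and last terms vanish because $\sum_j\xi_j\xi_{j'}=0$, and each of
the other two gives $\xi_{1'}T\Omega$.

The form $\Omega-\xi_1\eta$ does not involve $\xi_1$, so its $n$-th power is
zero. Expanding this power and moving $\eta$ to the left, we find
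\[
\Omega^n=\sum_{j=0}^{n-1}\Omega^j\,\xi_1\eta\,\Omega^{n-1-j}
=n\,\xi_1\eta\,\Omega^{n-1}-n(n-1)\,\xi_1\xi_{1'}\,(T\Omega)\,\Omega^{n-2}.
\]
All terms of $\eta$ other than $\mu_1\xi_{1'}$ lie in $\wh\n_+\ot\Lambda$. Hence
\[
\Omega^n\equiv n\,\xi_1\xi_{1'}\,(\mu_1-T)\,\Omega^{n-1}
\mod\wh\n_+\U\ot\Lambda.
\]
The factor $\xi_1\xi_{1'}$ kills every term of $\Omega$ containing $\xi_1$ or
$\xi_{1'}$. What remains is the corresponding form for the subalgebra
$\oa_{2n-2}$ with the indices $2,\dots,2'$. Writing $\Pf_{n-1}$ for the Pfaffian
of this subalgebra, and noting that
$\xi_1\xi_{1'}\xi_2\cdots\xi_{2'}=\xi_1\cdots\xi_{2n}$, we obtain
\[
\Pf_n\equiv(\mu_1-T)\Pf_{n-1}\mod\wh\n_+\U.
\]
The subspace $\wh\n_+\U$ is stable under $\mu_1-T$, so induction on $n$ gives
\[
\chi(\Pf_n)=(\mu_1-T)\cdots(\mu_n-T)\,1.
\]
All parts of the Main Theorem are now proved. \qed

\end{document}
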